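\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fObj}{\mathfrak{Obj}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\SFa}{\mathrm{SF}_{\mathrm{al}}}
\newcommand{\SFai}{\mathrm{SF}_{\mathrm{al}}^{\mathrm{ind}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ev}{\operatorname{ev}}
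\newcommand{\Pvi}{\Pi^{\mathrm{vi}}}
\newcommand{\bdss}{\bar\delta_{\mathrm{ss}}}
\newcommand{\bdsi}{\bar\delta_{\mathrm{si}}}
\newcommand{\bdst}{\bar\delta_{\mathrm{st}}}
\newcommand{\bep}{\bar\epsilon}
\newcommand{\Css}{C_{\mathrm{ss}}}
\newcommand{\logst}{\log_{\mathrm{st}}}
\newcommand{\expst}{\exp_{\mathrm{st}}}
\newcommand{\pr}{{\preceq}}
\newcommand{\tl}{{\trianglelefteq}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\bsi}{\boldsymbol\sigma}

\title{Virtual indecomposables and stability conditions.\\
A short proof of Joyce's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\tau,T,\le)$ be a permissible weak stability condition on an
abelian category $\A$. In {\it Configurations in abelian categories
III}, Joyce built stack functions $\bep^\alpha,\bdsi^\alpha,
\bdst^\alpha$ from the $\tau$-semistable objects. He proved that
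$\bep^\alpha$ is {\it supported on virtual indecomposables}, and that
the functions counting {\it best configurations} made from the
$\bdsi^\alpha$ or $\bdst^\alpha$ have virtual rank equal to the
number of connected components of the indexing poset.

We give a short proof of the whole theorem, with Joyce's definitions
and in any characteristic. The operator acting by $2^k$ in virtual
rank $k$ takes a stack of configurations to the stack of pairs of
configurations. The result on $\bep^\alpha$ is the term linear in $n$
of this identity for $n$-step filtrations, and the rest follows by
M\"obius inversion.
\end{abstract}

\section{Introduction}
\label{s1}

Let $\A$ be an abelian category with a moduli stack of objects
$\fObj_\A$, such as the coherent sheaves on a projective scheme or
the representations of a quiver. Given a permissible weak stability
condition $(\tau,T,\le)$, the semistable objects with a fixed value
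of $\tau$, together with $0$, define an element $\bdss$ of the
completed motivic Hall algebra of $\A$. Joyce's paper \cite{JoIII}
culminates in a theorem \cite[Th.~8.7]{JoIII} computing the {\it
virtual rank\/} of certain stack functions built from $\bdss$. Its
best known part, often called the {\it no-poles theorem}, says that
$\bep=\log\bdss$ has virtual rank one. Generalized Donaldson--Thomas
invariants \cite{JoSo} depend on this. The other parts concern
functions indexed by arbitrary finite posets.

The original proof goes through constructible functions. It uses the
Euler characteristic identities of \cite[\S 5]{JoIII}, their inverses
\cite[\S 6]{JoIII}, and two support theorems \cite[\S 7.2--\S
7.3]{JoIII}. These are lifted to stack functions by combining the
behaviour of virtual rank under Hall products \cite[Th.~5.16]{JoII}
with the absence of universal linear relations \cite[\S 7.4]{JoIII}.

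We replace all of this by one identity. Let $\Psi$ act by $2^k$ on
stack functions of virtual rank $k$. Write $*$ for the Hall product
and $\sq$ for the direct sum product. We show that $\Psi$ counts
splittings into two summands, either of which may be zero. A split
$n$-step filtration is a pair of $n$-step filtrations, provided steps
may also be zero. Therefore
\begin{equation*}
\Psi(\bdss^{*n})=\bdss^{*n}\sq\bdss^{*n}\qquad\text{for all $n\ge 1$.}
\end{equation*}
As $\bdss^{*n}=1+n\,\bep+O(n^2)$, the coefficient of $n$ is
$\Psi(\bep)=2\bep$, the no-poles theorem. The same identity for other
posets gives the remaining parts.

The closest earlier work is by Behrend and Ronagh \cite{BeRo}, who
follow a suggestion of Bridgeland to use the inertia stack. They
develop a theory of {\it algebroids}, and define virtual rank afresh
by diagonalizing operators $E_n$ which count splittings into $n$
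nonzero summands. They prove the no-poles theorem for this notion,
but compare it with Joyce's only for the category of vector spaces.
Our $\Psi$ corresponds to their $\pi_t=\sum_n\binom tnE_n$ at $t=2$,
and the polynomial interpolation of the powers $\bdss^{*n}$ is their
$\epsilon_t$. So \S\ref{s4} should be seen as a streamlining of their
approach. We need no algebroids and no diagonalization, and allowing
zero summands and zero steps removes the combinatorics of splitting
a filtration. Proposition \ref{prop:quot}, which reads $\Psi$ directly
from Joyce's definition, lets us prove his theorem itself.

Bu, Ib\'a\~nez N\'u\~nez and Kinjo \cite{BIK} have also simplified the
proof of the no-poles theorem, and extended it to general algebraic
stacks. Their argument rests on component lattices and stability
measures, which we do not need. We know of no proof but Joyce's for
the statements on general posets.

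Several other ingredients are borrowed. The automorphism $1\oplus a$
of a direct sum appears in Joyce's proof of \cite[Th.~7.8]{JoIII}.
For constructible functions, the view of the semistable element as
grouplike, with primitive logarithm, is in Bridgeland and Toledano
Laredo \cite{BrTL}. Detecting a grading by the eigenvalues $2^k$ of
`product after coproduct' is standard for Hopf algebras \cite{Patr},
and substitution of posets is studied as an operad in \cite{FFM}.

Section \ref{s2} sets out the definitions and the foundational facts
we quote, and states the result as Theorem \ref{thm:main}. From
\cite{JoIII} we take only definitions, and the finiteness of the sums
occurring in them. Section \ref{s3} computes $\Psi$, and contains all
the geometry. We deduce the no-poles theorem in \S\ref{s4}, and the
rest in \S\ref{s5}.

\section{Background material}
\label{s2}

Throughout, $\K$ is an algebraically closed field of any
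characteristic. As in \cite{JoMot}, stacks are algebraic and locally
of finite type over $\K$, with separated quasi-compact diagonal, and
substacks are locally closed. All our stacks have affine stabilizers.
Subalgebras contain $1$, and $[n]$ means $\{1,\ldots,n\}$.

\subsection{Stack functions and virtual rank}
\label{s21}

For a stack $\fF$, the $\Q$-vector space $\SF(\fF)$ of {\it stack
functions} \cite[\S 3]{JoMot} is generated by classes $[(\fR,\rho)]$
of representable $\rho:\fR\to\fF$ with $\fR$ of finite type, subject
to additivity under cutting $\fR$ into substacks. A constructible set
$D\subseteq\fF(\K)$ has a characteristic function
$\bar\delta_D\in\SF(\fF)$. Composition, fibre product and product
give pushforwards, pullbacks and $\otimes$. We need the explicit
definition of virtual rank, from \cite[\S 5.2]{JoMot}.

\begin{dfn}
\label{def:vi}
Let an affine algebraic group $G$ with maximal torus $T^G$ act on a
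quasiprojective variety $Y$. Let $\cP$ consist of the pointwise
stabilizers in $T^G$ of subsets of $Y(\K)$, and $\cQ$ of the
centralizers in $T^G$ of subsets of $G$. Both are finite, contain
$T^G$, and are closed under intersection. For $P',P\in\cP$ put
$m_\cP(P',P)=\sum_S(-1)^{|S|-1}$, summed over the $S\subseteq\cP$
with greatest element $P$ and intersection $P'$. Define $m_\cQ$
likewise. Let $w(Q)$ be the index of $C_G(Q)\cap N_G(T^G)$ in
$N_G(T^G)$. Then $\Pvi_k$ takes $[([Y/G],\rho)]$ to
\begin{equation}
\sum_{P\in\cP,\,Q\in\cQ}\frac{1}{w(Q)}
\biggl[\,\sum_{\substack{P'\in\cP,\,Q'\in\cQ:\\ \dim P'\cap Q'=k}}
\!\!m_\cP(P',P)\,m_\cQ(Q',Q)\biggr]
\bigl[([Y^P/C_G(Q)],\rho)\bigr].
\label{eq:vi}
\end{equation}
Terms with zero coefficient are omitted. In the others $C_G(Q)$
preserves the fixed subvariety $Y^P$, and we keep the name $\rho$ for
the induced morphism.
\end{dfn}

By \cite[\S 5.2]{JoMot} this determines linear operators $\Pvi_k$ on
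$\SF(\fF)$ for $k\ge 0$, independent of choices. They are mutually
orthogonal projections, and every $f$ is the finite sum
$\sum_k\Pvi_k(f)$. We say $f$ has {\it virtual rank\/} $k$ if
$\Pvi_k(f)=f$. Then $\Pvi_l(f)=0$ for $l\ne k$.

\subsection{Configurations and operations on stack functions}
\label{s22}

We work under the standing hypotheses \cite[Ass.~3.7]{JoIII}. In
particular $\A$ is a $\K$-linear abelian category with
finite-dimensional Hom spaces, and $K(\A)$ is a quotient of $K_0(\A)$
in which only zero objects have class $0$. The classes of nonzero
objects form $C(\A)\subset K(\A)$. The moduli stack $\fObj_\A$ is the
disjoint union of the stacks $\fObj_\A^\alpha$ of objects of class
$\alpha$.

For a finite poset $(I,\pr)$, an $(I,\pr)$-{\it configuration} $c$
\cite[Def.~4.1]{JoI} consists of objects $\sigma(J)$ for the convex
subsets $J\subseteq I$, with compatible exact sequences
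$0\to\sigma(J)\to\sigma(K)\to\sigma(K\setminus J)\to 0$ for $J$
downward closed in $K$. We call the $\sigma(\{i\})$ its {\it
factors}. One forms direct sums of configurations, and splits their
idempotent endomorphisms, objectwise. Each $\sigma(J)$ is a
subquotient of $\sigma(I)$, so $\End(c)$ is a subalgebra of
$\End(\sigma(I))$.

Configurations have a moduli stack $\fM(I,\pr)_\A$, with morphisms
$\bsi(J)$ to $\fObj_\A$. By \cite[Th.~8.4]{JoI}, $\bsi(I)$ is
representable and $\prod_i\bsi(\{i\})$ is of finite type. So there
are multilinear operations on $\SF(\fObj_\A)$ given by
\begin{equation*}
P_{(I,\pr)}(f_i:i\in I)=\bsi(I)_*\bigl(\textstyle\prod_i
\bsi(\{i\})\bigr)^*\bigl(\bigotimes_if_i\bigr).
\end{equation*}
The two-element chain gives the Hall product $f*g$. The two-element
antichain gives $f\sq g$, the pushforward of $f\otimes g$ by direct
sum. The empty poset gives their common identity
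$1=\bar\delta_{\{[0]\}}$.

These operations obey a {\it substitution law} \cite[Th.~5.4]{JoII}.
Given posets $(K,\tl)$ and $(I_k,\pr_k)$ for $k\in K$, order
$I=\coprod_kI_k$ by using $\pr_k$ within $I_k$ and $\tl$ between
different $I_k$. Calling this order $\lesssim$, we have
\begin{equation}
P_{(K,\tl)}\bigl(P_{(I_k,\pr_k)}(f_i:i\in I_k):k\in K\bigr)=
P_{(I,\lesssim)}(f_i:i\in I).
\label{eq:subst}
\end{equation}
We may allow $I_k=\emptyset$, so that an input $1$ can be deleted.
This is because $\sigma(J)=\sigma'(J\setminus\{k\})$ identifies
configurations on $K\setminus\{k\}$ with configurations on $K$ whose
factor at $k$ is zero.

The subspace $\SFa(\fObj_\A)$ is spanned by the $[(\fR,\rho)]$ such
that each stabilizer group of $\fR$ over an object $X$ is the unit
group of a subalgebra of $\End(X)$. Its elements of virtual rank one
form $\SFai(\fObj_\A)$, and are said to be {\it supported on virtual
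indecomposables}.

We use the following presentation of $\fObj_\A$, from
\cite[Prop.~5.7]{JoII}. For quivers and sheaves it comes from the
usual representation varieties and Quot schemes.

\begin{prop}
\label{prop:pres}
Any constructible set in $\fObj_\A$ is a finite disjoint union of
substacks $[U/A^\times]$, with $U$ a quasiprojective variety and $A$
a finite-dimensional\/ $\K$-algebra, with the following property. If
$u\in U(\K)$ represents $X$, the isomorphism from $\Aut(X)$ to the
stabilizer of $u$ extends to an embedding of algebras $\End(X)\to A$.
\end{prop}

Two M\"obius functions enter the statement of the theorem.

\begin{dfn}
\label{def:mob}
For partial orders on $I$, write $\pr\subseteq\tl$ if $i\preceq j$
implies $i\trianglelefteq j$. Define operations $B_{(I,\pr)}$ by
M\"obius inversion of
\begin{equation}
P_{(I,\tl)}=\textstyle\sum_{\pr\,\subseteq\,\tl}B_{(I,\pr)}.
\label{eq:B}
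\end{equation}

A surjection $\phi:I\to K$ is {\it allowable} for $\pr$ if it is
order-preserving for some partial order on $K$. There is then a least
such order, $\phi_*(\pr)$. A partition $S$ of $I$ is allowable if
$I\to I/S$ is, and we give $I/S$ this least order. For
$I\ne\emptyset$ the allowable partitions form a poset $\cU(I,\pr)$
under refinement, with least element $\hat 0$ the partition into
points and greatest element $\hat 1=\{I\}$. Put
$N(I,\pr)=\mu(\hat 0,\hat 1)$, where $\mu$ is the M\"obius function
of $\cU(I,\pr)$.
\end{dfn}

In \cite[Def.s 6.1 \& 6.9]{JoIII} the coefficients $n(I,\pr,\tl)$
inverting \eqref{eq:B}, and the $N(I,\pr)$, are written as signed
counts of chains. These are the same numbers, by Hall's formula
\cite[Prop.~3.8.5]{Stan}.

\subsection{Stability conditions and the main theorem}
\label{s23}

A {\it weak stability condition} is a map $\tau$ from $C(\A)$ to a
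totally ordered set $(T,\le)$ such that $\tau(\alpha+\beta)$ always
lies weakly between $\tau(\alpha)$ and $\tau(\beta)$. A nonzero $X$
is $\tau$-{\it semistable} if $\tau([S])\le\tau([X/S])$ for all
proper nonzero subobjects $S$. We fix a {\it permissible} $\tau$
\cite[Def.~4.7]{JoIII}, and drop it from the notation. The semistable
objects of class $\alpha$ then form a constructible set, with
characteristic function $\bdss^\alpha\in\SF(\fObj_\A^\alpha)$. Set
$\bdss^0=1$.

For $t\in T$, let $\A_t$ consist of $0$ and the semistable $X$ with
$\tau([X])=t$. Equivalently, $X\in\A_t$ if $\tau\le t$ on its nonzero
subobjects and $\tau\ge t$ on its nonzero quotients. A subobject of
$X\oplus X'$ is an extension of subobjects of $X$ and $X'$, and
similarly for quotients. Hence
\begin{equation}
X\oplus X'\in\A_t\quad\Longleftrightarrow\quad X,X'\in\A_t.
\label{eq:sum}
\end{equation}

Let $C_t$ be the monoid of classes of objects of $\A_t$, and
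$\Css=\bigcup_tC_t$. A {\it splitting} of $\alpha\in C_t$ is an
ordered pair in $C_t$ with sum $\alpha$. The only splitting of $0$ is
$(0,0)$. Each $\alpha$ has finitely many splittings
\cite[Prop.~4.9]{JoIII}. It is therefore an ordered sum of nonzero
elements of $C_t$ in finitely many ways, the partial sums being
distinct. This finiteness is needed even to state the theorem. It
allows us to apply the $P_{(I,\pr)}$, and power series in them, to
formal sums $\sum_{\alpha\in C_t}f^\alpha$ with
$f^\alpha\in\SF(\fObj_\A^\alpha)$.

\begin{dfn}
\label{def:logs}
Write $\log_*$ and $\log_\square$ for the logarithm series in the
products $*$ and $\sq$. For $s$ without constant term, put
\begin{equation}
\logst(1+s)=\sum_{n\ge 1}\frac{1}{n!}\sum_{\text{$\pr$ on $[n]$}}
N([n],\pr)\,B_{([n],\pr)}(s,\ldots,s).
\label{eq:logst}
\end{equation}
Fix $t\in T$, let $\bdss=\sum_{\alpha\in C_t}\bdss^\alpha$, and set
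\begin{equation*}
\bep=\log_*\bdss,\qquad \bdsi=\log_\square\bdss,\qquad
\bdst=\logst\bdss.
\end{equation*}
For $\alpha\in C(\A)$ with $\tau(\alpha)=t$, let
$\bep^\alpha,\bdsi^\alpha,\bdst^\alpha$ be their components of class
$\alpha$. These vanish if $\alpha\notin C_t$.
\end{dfn}

These are the functions of \cite[Def.~8.1]{JoIII}, collected into
generating series. The `best configuration' functions defined there
are, in our notation,
\begin{equation}
\begin{split}
\bsi(I)_*\,\bdsi^{\,\mathrm b}(I,\tl,\kappa,\tau)&=
B_{(I,\tl)}\bigl(\bdsi^{\kappa(i)}:i\in I\bigr),\\
\bsi(I)_*\,\bdst^{\,\mathrm b}(I,\tl,\kappa,\tau)&=
B_{(I,\tl)}\bigl(\bdst^{\kappa(i)}:i\in I\bigr).
\end{split}
\label{eq:best}
\end{equation}
We can now state the result.

\begin{thm}
\label{thm:main}
Let $(\tau,T,\le)$ be a permissible weak stability condition on $\A$.
\begin{itemize}
\item[{\rm(a)}] $\bep^\alpha\in\SFai(\fObj_\A)$ for all\/
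$\alpha\in C(\A)$.
\item[{\rm(b)}] Let $(I,\tl)$ be a finite poset with $k$ connected
components, and $\kappa:I\to C(\A)$. For each $i\in I$ let $f_i$ be
one of\/ $\bdsi^{\kappa(i)},\bdst^{\kappa(i)},\bep^{\kappa(i)}$. Then
$B_{(I,\tl)}(f_i:i\in I)$ has virtual rank $k$.
\end{itemize}
\end{thm}

Joyce's theorem \cite[Th.~8.7]{JoIII} is (a) together with the two
cases \eqref{eq:best} of (b). In the second case he assumes $\tau$ is
a stability condition, whereas a weak one suffices here.

\section{The operator $\Psi$}
\label{s3}

Define $\Psi=\sum_{k\ge 0}2^k\,\Pvi_k$. As the numbers $2^k$ are
distinct,
\begin{equation}
\text{$f$ has virtual rank $k$}\quad\Longleftrightarrow\quad
\Psi(f)=2^kf.
\label{eq:eigen}
\end{equation}
Fix $a\in\K\setminus\{0,1\}$. Call an element $g$ of a $\K$-algebra a
{\it splitter} if $(g-1)(g-a)=0$, that is, if $g=1+(a-1)e$ for an
idempotent $e$. Splitters are invertible.

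\subsection{Computing $\Psi$ on quotient stacks}
\label{s31}

The algebra $\K^k$ has exactly $2^k$ splitters. This observation
makes the alternating sums in \eqref{eq:vi} collapse.

\begin{prop}
\label{prop:quot}
Let $A$ be a finite-dimensional\/ $\K$-algebra, and let $G=A^\times$
act on a quasiprojective variety $Y$. Suppose the stabilizer of each
$y\in Y(\K)$ is the unit group of a subalgebra of $A$. Then
\begin{equation}
\Psi\bigl[([Y/G],\rho)\bigr]=\textstyle\sum_g
\bigl[([Y^g/C_G(g)],\rho)\bigr],
\label{eq:quot}
\end{equation}
where $g$ runs over representatives of the finitely many conjugacy
classes of splitters in $A$.
\end{prop}

\begin{proof}
Take $T^G=C^\times$, where $C\cong\K^r$ is spanned by a complete set
of primitive orthogonal idempotents of $A$. Let $E=\{1,a\}^r$ be the
set of splitters in $C$. Every member of $\cP$ or $\cQ$ is the unit
group of a subalgebra of $C$, and so is every $P'\cap Q'$. Such a
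subalgebra is isomorphic to some $\K^k$, and thus
\begin{equation}
2^{\dim P'\cap Q'}=|E\cap P'\cap Q'|=\textstyle\sum_{g\in E}
1_{P'}(g)\,1_{Q'}(g),
\label{eq:count}
\end{equation}
where $1_{P'}$ is the indicator function of $P'$. The definition of
$m_\cP$ says that
\begin{equation*}
\textstyle\sum_{P'}m_\cP(P',P)\,1_{P'}=
1_P\prod_{\hat P\in\cP:\,\hat P\subsetneq P}(1-1_{\hat P}).
\end{equation*}
At $g$ this is $1$ if $P$ is the least member $P_g$ of $\cP$
containing $g$, and $0$ otherwise. The same holds for $\cQ$, with
least member $Q_g$. By construction $Y^{P_g}=Y^g$ and
$C_G(Q_g)=C_G(g)$. So \eqref{eq:vi} and \eqref{eq:count} give
\begin{equation*}
\Psi\bigl[([Y/G],\rho)\bigr]=\textstyle\sum_{g\in E}w(Q_g)^{-1}
\bigl[([Y^g/C_G(g)],\rho)\bigr].
\end{equation*}
Now $w(Q_g)$ is the size of the orbit of $g$ under $N_G(T^G)$.
Splitters are semisimple, and in the connected group $G$ each
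semisimple conjugacy class meets $T^G$ in exactly one such orbit.
This proves \eqref{eq:quot}.
\end{proof}

\subsection{Computing $\Psi$ on semistable configurations}
\label{s32}

In positive characteristic a bijection on points need not give an
equality of stack functions, so we use the following standard fact.

\begin{lem}
\label{lem:mono}
Let $j:\fR\to\fF$ be a monomorphism, that is, fully faithful on
$S$-points for all\/ $S$, with $\fR$ of finite type. Then
$[(\fR,j)]=\bar\delta_{j(\fR(\K))}$.
\end{lem}

\begin{proof}
We may suppose $\fR,\fF$ are reduced and of finite type, and $j$ has
dense image. Then $j$ is flat over a dense open substack of $\fF$,
and a flat monomorphism of finite type is an open immersion. Remove
this part of $\fR$ and use noetherian induction.
\end{proof}

Fix a finite poset $(I,\pr)$. For $\kappa:I\to\Css$, let $\cM_\kappa$
be the constructible set of configurations whose factor at each $i$
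has class $\kappa(i)$ and is semistable or zero. Put
\begin{equation*}
d(I,\pr,\kappa)=P_{(I,\pr)}\bigl(\bdss^{\kappa(i)}:i\in I\bigr)=
\bsi(I)_*\,\bar\delta_{\cM_\kappa}.
\end{equation*}
This lies in $\SFa(\fObj_\A)$, since the stabilizer of a
configuration $c$ is $\End(c)^\times$. The next theorem is the
identity from which everything else follows.

\begin{thm}
\label{thm:double}
Summing over all\/ $\kappa',\kappa''$ such that
$(\kappa'(i),\kappa''(i))$ is a splitting of $\kappa(i)$ for each
$i\in I$, we have
\begin{equation}
\Psi\bigl(d(I,\pr,\kappa)\bigr)=\textstyle\sum_{\kappa',\kappa''}
d(I,\pr,\kappa')\sq d(I,\pr,\kappa'').
\label{eq:double}
\end{equation}
\end{thm}

\begin{proof}
Let $\fI$ be the inertia stack of $\fM(I,\pr)_\A$, which parametrizes
pairs $(c,g)$ with $g\in\Aut(c)$. Let $p:\fI\to\fObj_\A$ take $(c,g)$
to $\sigma(I)$. Let $D\subseteq\fI(\K)$ be the set of pairs with
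$c\in\cM_\kappa$ and $g$ a splitter in $\End(c)$. We show that both
sides of \eqref{eq:double} equal $p_*\bar\delta_D$.
\smallskip

\noindent{\bf The left hand side.} Apply Proposition \ref{prop:pres}
to the image of $\cM_\kappa$ in $\fObj_\A$. As $\bsi(I)$ is
representable, this cuts $\cM_\kappa$ into finitely many substacks
$[Y/G]$, with $G=A^\times$ and $Y$ a reduced algebraic space of
finite type over $U$. We may take $Y$ quasiprojective, by noetherian
induction. Indeed $Y$ has a dense invariant open subset which is a
smooth variety, and a normal variety with an action of a connected
affine group is covered by invariant quasiprojective open sets
\cite{Sumi}. Write $\fR_\kappa$ for the disjoint union of the
resulting strata $[Y/G]$.

If $y\in Y(\K)$ represents $c$, its stabilizer is the unit group of
the subalgebra $\End(c)\subseteq\End(\sigma(I))\subseteq A$. So
Proposition \ref{prop:quot} applies. The inertia stack of $[Y/G]$ is
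$[\{(y,g):gy=y\}/G]$. The scheme-theoretic centralizer of any
$g\in G$ is smooth, being open in a linear subspace of $A$. Hence the
reduced part of the inertia stack over the conjugacy class of $g$ is
$[Y^g/C_G(g)]$. The stacks on the right of \eqref{eq:quot}, for all
the strata, therefore partition $D$, and
$\Psi(d(I,\pr,\kappa))=p_*\bar\delta_D$.
\smallskip

\noindent{\bf The right hand side.} This is the class of $p\circ j$,
where
\begin{equation*}
j:\textstyle\coprod_{\kappa',\kappa''}\fR_{\kappa'}\times
\fR_{\kappa''}\longrightarrow\fI,\qquad
(c',c'')\longmapsto(c'\oplus c'',1\oplus a).
\end{equation*}
Over any base, an isomorphism of direct sums which intertwines
$1\oplus a$ is block diagonal, because $a-1$ is invertible. So $j$ is
a monomorphism. A splitter in $\End(c)$ decomposes $c$ into its
eigenspaces for $1$ and $a$, so \eqref{eq:sum}, applied to each
factor, shows that the image of $j$ on $\K$-points is $D$. Lemma
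\ref{lem:mono} completes the proof.
\end{proof}

\begin{rem}
We let $a$ act on families of configurations, with $a-1$ invertible.
This is immediate if the categories of families are $\K$-linear, as
for sheaves and quivers, but we need not assume so. On a stratum
$[Y/A^\times]$ the central elements $a,a-1\in A^\times$ act trivially
on $Y$, and so give natural automorphisms of the universal family
$c$. Their difference is the identity at each $\K$-point of $Y$.
Since $Y$ is reduced, an endomorphism $f$ of $c$ is determined by its
values at $\K$-points, as
$\bigl(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\bigr)$ is a
section of the separated group space $\Aut(c\oplus c)$. So the
difference is the identity, as required.
\end{rem}

\section{The functions $\bep^\alpha$}
\label{s4}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(a)}]
Fix $t\in T$. By \eqref{eq:subst}, $\bdss^{*n}$ is the sum of
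$d([n],\le,\kappa)$ over all $\kappa:[n]\to C_t$. Summing
\eqref{eq:double} over these $\kappa$ gives
\begin{equation}
\Psi(\bdss^{*n})=\bdss^{*n}\sq\bdss^{*n}\qquad\text{for all $n\ge 1$.}
\label{eq:power}
\end{equation}
In each class, $\bdss^{*n}=\exp_*(n\,\bep)=1+n\,\bep+\frac12n^2\,
\bep*\bep+\cdots$ is a polynomial in $n$. Comparing coefficients of
$n$ in \eqref{eq:power} yields $\Psi(\bep)=\bep\sq 1+1\sq\bep=2\bep$.
So $\bep^\alpha$ has virtual rank one by \eqref{eq:eigen}. It lies in
$\SFa(\fObj_\A)$ as it is a linear combination of the
$d([n],\le,\kappa)$.
\end{proof}

\section{Generalization to all posets}
\label{s5}

To prove Theorem \ref{thm:main}(b) we read the right hand side of
\eqref{eq:double} as a coproduct followed by $\sq$. We define the
coproduct on the symbols $(I,\pr,\kappa)$, so that any relations
between the $d(I,\pr,\kappa)$ are irrelevant.

\subsection{A coproduct on labelled posets}
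\label{s51}

\begin{dfn}
Let $\cH$ be the $\Q$-vector space with basis the isomorphism classes
$[I,\pr,\kappa]$ of finite posets labelled by
$\kappa:I\to\Css\setminus\{0\}$. We also allow the label $0$, with
the convention that such points are deleted. Write $1$ for the empty
poset, and $[\alpha]$ for a point labelled $\alpha$. Define
$P_{(K,\tl)}$ on $\cH$ by substituting labelled posets into the
points of $K$, as before \eqref{eq:subst}, and on $\cH\otimes\cH$ by
\begin{equation*}
P_{(K,\tl)}(x_k\otimes y_k:k\in K)=P_{(K,\tl)}(x_k:k\in K)\otimes
P_{(K,\tl)}(y_k:k\in K).
\end{equation*}
Define linear maps $\ev:\cH\to\SF(\fObj_\A)$ and
$\Delta:\cH\to\cH\otimes\cH$ by
\begin{equation*}
\ev[I,\pr,\kappa]=d(I,\pr,\kappa),\qquad
\Delta[I,\pr,\kappa]=\textstyle\sum_{\kappa',\kappa''}
[I,\pr,\kappa']\otimes[I,\pr,\kappa''],
\end{equation*}
with $\kappa',\kappa''$ as in Theorem \ref{thm:double}.
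\end{dfn}

The law \eqref{eq:subst} holds in $\cH$ and $\cH\otimes\cH$. So $*$,
$\sq$ and $B_{(I,\pr)}$ make sense there. The three logarithms do
too, once we restrict to labels in a fixed $C_t$ and allow formal
sums graded by the total of the labels. The map $\ev$ commutes with
all these operations by \eqref{eq:subst}. So does $\Delta$, since it
splits each label independently of the order. Theorem
\ref{thm:double} now reads
\begin{equation}
\Psi\circ\ev=\ev\circ\,\square\circ\Delta.
\label{eq:adams}
\end{equation}
Call $x$ {\it primitive} if $\Delta x=x\otimes 1+1\otimes x$.

\subsection{Inverting \eqref{eq:logst}}
\label{s52}

The series $\logst$ has an inverse which behaves like an exponential.
The series in the next lemma is that of Joyce's formula for
semistables in terms of stables \cite[\S 5.3]{JoIII}, and (i) is the
formal content of \cite[\S 6.4]{JoIII}.

\begin{lem}
\label{lem:exp}
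For formal sums $x$ without constant term in $\cH$ or
$\cH\otimes\cH$, put
\begin{equation*}
\expst(x)=\sum_{n\ge 0}\frac{1}{n!}\sum_{\text{$\pr$ on $[n]$}}
B_{([n],\pr)}(x,\ldots,x).
\end{equation*}
Then {\rm(i)} $\expst$ and\/ $\logst$ are mutually inverse, and\/
{\rm(ii)} for $x$ in $\cH$ we have
$\expst(x\otimes 1+1\otimes x)=\expst(x)\otimes\expst(x)$.
\end{lem}

\begin{proof}
(i) In \eqref{eq:subst} take all $I_k$ nonempty, and let
$\phi:I\to K$ be the projection. An order $\pr$ on $I$ is contained
in $\lesssim$ exactly when $\phi$ is allowable for $\pr$ with
$\phi_*(\pr)\subseteq\tl$, and $\pr|_{I_k}\subseteq\pr_k$ for all
$k$. Expand the right hand side of \eqref{eq:subst} by \eqref{eq:B},
and apply M\"obius inversion in $\tl$ and in each $\pr_k$. This gives
\begin{equation*}
B_{(K,\tl)}\bigl(B_{(I_k,\pr_k)}:k\in K\bigr)=
\sum_{\substack{\text{$\pr$ on $I$: $\phi$ allowable,}\\
\phi_*(\pr)=\tl,\ \pr|_{I_k}=\pr_k\ \forall k}}B_{(I,\pr)}.
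\end{equation*}
Now substitute $s=\expst(x)-1$ in \eqref{eq:logst}. There are
$n!/(n_1!\cdots n_m!)$ surjections $[n]\to[m]$ with fibres of sizes
$n_1,\ldots,n_m$, and each partition of $[n]$ into $m$ parts comes
from $m!$ surjections. Hence
\begin{equation*}
\logst\expst(x)=\sum_{n\ge 1}\frac{1}{n!}\sum_{\text{$\pr$ on $[n]$}}
\biggl[\,\sum_{S\in\cU([n],\pr)}N([n]/S)\biggr]
B_{([n],\pr)}(x,\ldots,x).
\end{equation*}
A map from $[n]/S$ to a poset preserves order if and only if its
composite with $[n]\to[n]/S$ does. So $\cU([n]/S)$ is the interval
$[S,\hat 1]$ in $\cU([n],\pr)$, and the bracket is
$\sum_S\mu(S,\hat 1)$. This is $1$ if $n=1$ and $0$ otherwise, giving
$\logst\expst(x)=x$. Also $\expst(x)$ is $1+x$ plus terms of higher
order in $x$, so any equation $\expst(x)=1+s$ can be solved class by
class. Part (i) follows.

(ii) Let $J\subseteq I$. Put $y_i=x\otimes 1$ for $i\in J$ and
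$y_i=1\otimes x$ for $i\notin J$. We claim that
$B_{(I,\pr)}(y_i:i\in I)$ equals
\begin{equation*}
B_{(J,\pr)}(x,\ldots,x)\otimes B_{(I\setminus J,\pr)}(x,\ldots,x)
\end{equation*}
if $\pr$ has no relations between $J$ and $I\setminus J$, and is zero
otherwise. Indeed, the sum of the claimed values over
$\pr\subseteq\tl$ is
$P_{(J,\tl)}(x,\ldots,x)\otimes P_{(I\setminus J,\tl)}(x,\ldots,x)$,
which is $P_{(I,\tl)}(y_i:i\in I)$, as \eqref{eq:B} requires. Taking
$I=[n]$ and summing over $n,J,\pr$ with weight $1/n!$ gives (ii).
\end{proof}

\begin{prop}
\label{prop:prim}
Each of\/ $\bep^\alpha,\bdsi^\alpha,\bdst^\alpha$ is $\ev(x)$ for a
primitive $x\in\cH$.
\end{prop}

\begin{proof}
Let $t=\tau(\alpha)$ and $\delta=\sum_{\beta\in C_t}[\beta]$. Then
$\ev(\delta)=\bdss$ and $\Delta\delta=\delta\otimes\delta$. Let
$\log$ be one of $\log_*,\log_\square,\logst$, with inverse $\exp$,
and put $z=\log\delta$. In each case
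$\exp(z\otimes 1+1\otimes z)=\delta\otimes\delta$. For the first two
this holds as $z\otimes 1$ and $1\otimes z$ commute, and for the
third it is Lemma \ref{lem:exp}. Therefore
\begin{equation*}
\Delta z=\log(\Delta\delta)=\log(\delta\otimes\delta)=
z\otimes 1+1\otimes z.
\end{equation*}
Take $x$ to be the component of $z$ of class $\alpha$.
\end{proof}

\subsection{Counting connected components}
\label{s53}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(b)}]
By Proposition \ref{prop:prim}, $f_i=\ev(x_i)$ with $x_i$ primitive.
For any partial order $\tl$ on $I$, multilinearity gives
\begin{equation*}
\Delta P_{(I,\tl)}(x_i:i\in I)=\textstyle\sum_{J\subseteq I}
P_{(J,\tl)}(x_i:i\in J)\otimes P_{(I\setminus J,\tl)}(x_i:i\notin J).
\end{equation*}
Let $\tl_J$ be $\tl$ with all relations between $J$ and
$I\setminus J$ removed. Then \eqref{eq:adams}, \eqref{eq:subst} and
\eqref{eq:B} yield
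\begin{equation*}
\Psi\bigl(P_{(I,\tl)}(f_i)\bigr)=\sum_{J\subseteq I}P_{(I,\tl_J)}(f_i)
=\sum_{J\subseteq I}\ \sum_{\pr\,\subseteq\,\tl_J}B_{(I,\pr)}(f_i).
\end{equation*}
An order $\pr\subseteq\tl$ lies in $\tl_J$ exactly when $J$ is a
union of connected components of $(I,\pr)$. If there are $k(\pr)$
components, there are $2^{k(\pr)}$ such $J$. Hence
\begin{equation*}
\sum_{\pr\,\subseteq\,\tl}\Psi\bigl(B_{(I,\pr)}(f_i)\bigr)=
\sum_{\pr\,\subseteq\,\tl}2^{k(\pr)}B_{(I,\pr)}(f_i).
\end{equation*}
As this holds for every $\tl$, the two sums agree term by term. The
theorem follows from \eqref{eq:eigen}.
\end{proof}

We finish with some consequences. The first two were steps in the
original proof.
\begin{itemize}
\item We have $\bdss=\sum_k\bdsi^{\square k}/k!$, and the $k^{\rm th}$
term has virtual rank $k$ by Theorem \ref{thm:main}(b) for an
antichain. In particular $\Pvi_1(\bdss^\alpha)=\bdsi^\alpha$, which
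is \cite[Th.~8.6]{JoIII}.
\item In characteristic zero, the algebra morphism $\pi^{\rm stk}$
from stack functions to constructible functions takes
$\SFai(\fObj_\A)$ to functions supported on indecomposables
\cite[Th.~5.17]{JoII}. So the constructible function
$\epsilon^\alpha=\pi^{\rm stk}(\bep^\alpha)$ is supported on
indecomposables, which is \cite[Th.~7.8]{JoIII}.
\item The span $\bar{\cH}^{\rm pa}_\tau$ of the $d(I,\pr,\kappa)$ is
preserved by $\Psi$, by Theorem \ref{thm:double}. It is therefore
preserved by the eigenprojections $\Pvi_k$, which is
\cite[Cor.~8.8]{JoIII}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BeRo} K. Behrend and P. Ronagh, {\it The inertia operator on
the motivic Hall algebra}, Compositio Math. 155 (2019), 528--598.
arXiv:1612.00372.

\bibitem{BrTL} T. Bridgeland and V. Toledano Laredo, {\it Stability
conditions and Stokes factors}, Invent. Math. 187 (2012), 61--98.
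arXiv:0801.3974.

\bibitem{BIK} C. Bu, A. Ib\'a\~nez N\'u\~nez and T. Kinjo, {\it
Intrinsic Donaldson--Thomas theory. II. Stability measures and
invariants}, arXiv:2502.20515, 2025.

\bibitem{FFM} F. Fauvet, L. Foissy and D. Manchon, {\it Operads of
finite posets}, Electron. J. Combin. 25 (2018).

\bibitem{JoMot} D. Joyce, {\it Motivic invariants of Artin stacks and
`stack functions'}, Quart. J. Math. 58 (2007), 345--392.
math.AG/0509722.

\bibitem{JoI} D. Joyce, {\it Configurations in abelian categories. I.
Basic properties and moduli stacks}, Adv. Math. 203 (2006), 194--255.
math.AG/0312190.

\bibitem{JoII} D. Joyce, {\it Configurations in abelian categories.
II. Ringel--Hall algebras}, Adv. Math. 210 (2007), 635--706.
math.AG/0503029.

\bibitem{JoIII} D. Joyce, {\it Configurations in abelian categories.
III. Stability conditions and identities}, Adv. Math. 215 (2007),
153--219. math.AG/0410267.

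\bibitem{JoSo} D. Joyce and Y. Song, {\it A theory of generalized
Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. 217 (2012).
arXiv:0810.5645.

\bibitem{Patr} F. Patras, {\it L'alg\`ebre des descentes d'une
big\`ebre gradu\'ee}, J. Algebra 170 (1994), 547--566.

\bibitem{Stan} R.P. Stanley, {\it Enumerative Combinatorics}, vol.~1,
second edition, Cambridge University Press, 2012.

\bibitem{Sumi} H. Sumihiro, {\it Equivariant completion}, J. Math.
Kyoto Univ. 14 (1974), 1--28.

\end{thebibliography}

\end{document}
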